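# A triangular generalization of the non autonomous $Q_{\rm V}$ equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The 16-parameter non autonomous $Q_{\rm V}$ equation is an arbitrary multilinear form spread over the plane by the reflections of a rectangle. We extend this construction to all compact Euclidean reflection polygons and show that it gives exactly one further well posed family. The new equation has two components and 27 free coefficients. We prove that its degrees are at most $\frac32k(k+1)+1$, with equality for generic coefficients. We find its three point generalized symmetries, a master symmetry and symmetries of every order. For generic coefficients we also give an elliptic Lax pair and a Bäcklund transformation.

## 1 Introduction

In [1] Gubbiotti, Scimiterna and Levi considered multilinear quad equations $Q_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0$ with the non autonomous Klein symmetry
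$$Q_{n+1,m}(x,y,z,w)=Q_{n,m}(y,x,w,z),\qquad Q_{n,m+1}(x,y,z,w)=Q_{n,m}(z,w,x,y).\tag{1}$$
The resulting *non autonomous $Q_{\rm V}$ equation* has 16 free coefficients. It contains Viallet's $Q_{\rm V}$ [2] and the equations classified by Adler, Bobenko and Suris [3] and by Boll [4].

Two pieces of evidence for its integrability were given in [1]. The first is a computed sequence of degrees, fitted by $k(k+1)+1$. The second is Xenitidis' formula [5]
$$\frac{du_{n,m}}{dt}=\frac{h}{u_{n+1,m}-u_{n-1,m}}-\frac12\,\partial_{u_{n+1,m}}h,\qquad h=QQ_{zw}-Q_zQ_w,\tag{2}$$
which gives a non autonomous YdKN equation [6]. It was verified in [1] to be a symmetry in several sub-cases.

Roberts and Tran [7] later derived polynomial growth for this equation from a conjecture on common factors. Gubbiotti and Scimiterna [8] showed that it contains a non autonomous Hietarinta equation. Multi-component relatives of the $Q$ equations were found by Delice, Nijhoff and Yoo-Kong [9], in three-leg form with Weierstrass functions, and by Sun, Zhang and Nijhoff [10], for $Q3$. These systems are built from Lax pairs. They do not share the distinctive property of the equation of [1], that every coefficient is free.

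Condition (1) says that $Q_{0,0}$ is arbitrary and is copied to the other cells by reflections, as in the embedding of [4]. This prescription makes sense for any reflection group. We will show that it produces one more equation,
$$\sum_{i,j,k=0}^{2}T_{ijk}\,x_iy_jz_k=0,\qquad x,y,z\in\mathbb P^2,$$
imposed on every triangle of the three-coloured triangular lattice. We call it the *triangular $Q_{\rm V}$ equation*. To our knowledge it is new. Its integrability requires no relation among the 27 coefficients, and our proofs rest on no conjecture or extrapolation.

Some of the tools come from earlier work. The parallel between $2\times2\times2\times2$ and $3\times3\times3$ arrays is familiar from the theory of genus one curves [11]. Master symmetries which move the coefficients are known for the YdKN and ABS equations [5, 12]. Our divisibility argument is in the spirit of [13, 14], and our Lax pair is modelled on the discrete Moutard equation [15].

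In Section 2 we classify the well posed reflection invariant equations. We then determine the degree growth, generalized symmetries and a Lax pair of the new one. Section 3 contains concluding remarks. Appendix A completes the proof of the degree formula. Appendix B proves (2) for all 16 coefficients, so that our results on symmetries cover the whole class.

## 2 The triangular $Q_{\rm V}$ equation

### 2.1 Reflection invariant equations

Let $\Pi$ be a compact Euclidean polygon which is a fundamental domain for the group generated by the reflections in its sides. Its angles are $\pi/k_1,\dots,\pi/k_r$, where $(k_1,\dots,k_r)$ is one of
$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).$$
Each vertex of the tiling is the image of a unique vertex of $\Pi$, which we call its *colour*.

When a generic line sweeps the plane, a vertex of angle $\pi/k$ is the last vertex reached in exactly $k-1$ consecutive tiles. With one equation per tile, the field there should have $k-1$ components. We take it in $\mathbb P^{k-1}$.

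A *reflection invariant equation* requires one multilinear form on $\mathbb C^{k_1}\times\dots\times\mathbb C^{k_r}$ to vanish on every tile. **Each vector is always inserted in the slot of its colour**, in whatever order the arguments are written. For the rectangle this is condition (1).

We call the equation *well posed* if it has a solution on which, at every vertex, any $k-1$ consecutive tiles determine the field from their other vertices. This means that one can evolve in all directions.

**Theorem 1.** *Well posed reflection invariant equations exist if and only if $\Pi$ is a rectangle or an equilateral triangle.*

*Proof.* In the other two cases $\Pi$ is a right triangle. Take a solution as in the definition, and two tiles with a common hypotenuse. The values at their right-angled vertices are determined by the same linear equation, so they coincide. The two tiles then impose the same condition at an end of the hypotenuse. There $k\ge3$, and $k-1$ consecutive tiles containing these two give at most $k-2$ conditions. This is a contradiction.

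For the rectangle, any irreducible $Q$ involving all four variables is well posed. The equilateral case is Lemma 2 below. ∎

We identify the triangular lattice with $\mathbb Z^2$, with edge vectors $e_1=(1,0)$, $e_2=(0,1)$, $e_3=(-1,-1)$ and colour $n+m \bmod 3$. For a trilinear form $T$ the equation reads
$$T(u_{n,m},u_{n+1,m},u_{n+1,m+1})=0,\qquad T(u_{n,m},u_{n,m+1},u_{n+1,m+1})=0.\tag{3}$$
It is a two-component quad equation with three-periodic coefficients.

For vectors $x,z$ of different colours, write $\langle xz\rangle$ for the covector $T(x,\cdot,z)$. Let $M(x)$ be the matrix of $z\mapsto\langle xz\rangle$. Exchanging the two colours other than that of $x$ transposes it. Thus
$$c(x)=\det M(x)$$
defines one cubic form for each colour. We call $T$ *regular* if none of the three cubics vanishes identically, and *smooth* if all three define smooth curves.

If $y,y'$ have the same colour, Cramer's rule gives
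$$z:=\langle xy\rangle\times\langle xy'\rangle=\operatorname{adj}M(x)\,(y\times y'),\qquad \langle xz\rangle=c(x)\,y\times y'.\tag{4}$$
This solves (3) for $z=u_{n+1,m+1}$ in terms of $x=u_{n,m}$, $y=u_{n+1,m}$ and $y'=u_{n,m+1}$.

Put $t_i(v)=T(u_{v-e_i},u_v,u_{v+e_i})$. The six triangles around a vertex $v$ give
$$T(u_{v-e_i},u_v,u_{v+e_j})=t_i(v)\,\delta_{ij}.\tag{5}$$

**Lemma 2.** *Let $T$ be regular. Generic data on the zigzag $n+m\in\{-1,0\}$ extend uniquely to a solution on $\mathbb Z^2$. Its values along any row or column are algebraically independent, and $c(u_v)\ne0$ and $t_i(v)\neq0$ for all $v,i$. Each of the triples $(u_{v+e_i})_i$ and $(u_{v-e_i})_i$ is a basis, and (3) is well posed.*

*Proof.* Consider the solutions $(x,y,y',z)$ of one cell with $c(x)c(z)\ne0$ and $y\times y'\ne0$. They exist: choose $x,z$ first, and then a basis $y,y'$ of $\ker\langle xz\rangle$. By (4), such a solution is determined by $(x,y,y')$ and also by $(z,y,y')$. So the passage between these triples is birational.

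Any finite part of a row or column lies on a staircase obtained from the zigzag by finitely many such moves. This proves the independence, and hence $c\ne0$ and $t_1t_2\ne0$.

Pairing a linear relation among the $u_{v-e_i}$ with $u_{v+e_1}$ and $u_{v+e_2}$ by (5) shows that the relation is trivial. The same holds for the $u_{v+e_i}$. Taking determinants in (5) gives $t_3\neq0$.

Finally, two consecutive tiles at $z$ have the form $xyz$, $xy'z$ with $c(x)\ne0$ and $y\times y'\ne0$, so they determine $z$. ∎

### 2.2 Sub-cases

A generic trilinear form can be brought, by independent linear changes in its three arguments, to Vinberg's normal form (see [16])
$$T=\sum_{i+j+k\equiv0}p_{j-i}\,x_iy_jz_k,\tag{6}$$
with indices modulo 3. Here
$$c(x)=(p_0^3+p_1^3+p_2^3)\,x_0x_1x_2-p_0p_1p_2\,(x_0^3+x_1^3+x_2^3)\tag{7}$$
is the member of the Hesse pencil through $p$. In particular a generic $T$ is smooth.

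The form (6) is cyclically symmetric, so (3) becomes autonomous. After a rescaling of the vectors it reads
$$p_0x_jz_j+p_1x_{j-1}z_{j+1}+p_2x_{j+1}z_{j-1}=y_{j+1}y'_{j-1}-y_{j-1}y'_{j+1}.$$
For $p_1=p_2=0$ this is a three-periodic reduction of Hirota's three-term equation [17]. For $p_0=0$ it is a three-periodic reduction of Miwa's four-term equation [18]. In both sub-cases the cubic degenerates to a triangle, so (3) is a common elliptic deformation of the two.

### 2.3 Algebraic entropy

The *degree* of $u_{n,m}$ is the total degree of a representative whose components are coprime polynomials in the initial vectors. Equivalently, it is the degree along a generic line of initial data, as used in the algebraic entropy test.

**Theorem 3.** *If $T$ is smooth and $n+m=k\ge0$, the degree of $u_{n,m}$ is exactly*
$$d_k=\tfrac32k(k+1)+1,\qquad\text{that is,}\qquad 1,\,4,\,10,\,19,\,31,\,46,\dots$$
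*For every regular $T$ the degree is at most $d_k$, so the algebraic entropy vanishes.*

*Proof.* Let $X_{n,m}$, for $n+m\in\{-1,0\}$, be vectors of indeterminates. Each diagonal $n-m=j$ contains exactly one of them. Let $K_j$ be the value of $c$ on it. We fix representatives $X_{n,m}$ of the later values by
$$\langle X_{n,m}X_{n+1,m+1}\rangle=K_{n-m}\,X_{n+1,m}\times X_{n,m+1}.\tag{8}$$
They are homogeneous rational vectors. Their degrees satisfy $d_{k+1}+d_{k-1}=2d_k+3$ with $d_{-1}=d_0=1$, which gives the stated formula. In Appendix A we prove that, for smooth $T$, the components of $X_{n,m}$ are coprime polynomials. This proves the first claim.

Now let $T$ be regular and $T'$ smooth. The form $T+\epsilon T'$ is smooth over $\mathbb C(\epsilon)$, and Appendix A applies over this field. Multiply $X_{n,m}$ by a power of $\epsilon$ so that it has a finite nonzero limit at $\epsilon=0$.

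The vector obtained by iterating (4) without cancellations is polynomial in $\epsilon$ and parallel to $X_{n,m}$. By Lemma 2 it is nonzero at $\epsilon=0$. Hence the limit, which has degree $d_k$, represents $u_{n,m}$. ∎

The rotations of the lattice preserve the family (3), so the theorem holds in all six zigzag directions.

### 2.4 Generalized symmetries

For $i=1,2,3$ we define a three point flow $F_i$ by
$$u_v\times\frac{du_v}{dt}=c(u_v)\,\frac{T(u_{v-e_i},\,\cdot\,,u_{v+e_i})}{T(u_{v-e_i},u_v,u_{v+e_i})}-\frac13\nabla c(u_v).\tag{9}$$
By Euler's identity the right hand side annihilates $u_v$. It has degree 2 in $u_v$ and degree 0 in the neighbours. So (9) defines a tangent vector to $\mathbb P^2$ at $u_v$. It is the two-component counterpart of the YdKN equation (2).

We also need the trilinear form
$$T^\sharp(x,y,z)=-\frac16\sum\varepsilon_{ii'i''}\,\varepsilon_{jj'j''}\,\varepsilon_{kk'k''}\;T_{ijk}\,T_{xj'k''}\,T_{i''yk'}\,T_{i'j''z}.\tag{10}$$
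Here $\varepsilon$ is the alternating symbol with $\varepsilon_{012}=1$, and a subscript $x$, $y$ or $z$ denotes contraction with that vector.

**Theorem 4.** *Let $T$ be regular.*

1. *The flows $F_1,F_2,F_3$ are symmetries of (3), and $F_1+F_2+F_3=0$.*
2. *Equation (3) is preserved by the flow $Z$ given by $\dot u_{n,m}=nF_1+mF_2$ and $\dot T=T^\sharp$.*
3. *The flows $G_1=F_1$ and $G_{k+1}=[Z,G_k]$ are linearly independent local symmetries of (3) which leave $T$ fixed. On the row $m=0$, the flow $G_k$ has order exactly $k$.*

*Proof.* **Part 1.** By (5), $M(u_v)$ is diagonal in the bases formed by the neighbours of $v$. Jacobi's formula for the derivative of a determinant gives
$$\nabla c(u_v)=\sum_{i=1}^3 r_i(v),\qquad r_i(v)=\frac{c(u_v)}{t_i(v)}\,\langle u_{v-e_i}u_{v+e_i}\rangle.$$
So the right hand side of (9) is $r_i-\frac13(r_1+r_2+r_3)$, and the three flows add up to zero.

Fix a triangle with values $x,y,z$ of colours $0,1,2$. Let $x',y',z'$ be the values at the mirror images of these vertices in the opposite sides. Choose $x'',y'',z''$ with
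$$T(x'',y,z)=T(x,y'',z)=T(x,y,z'')=1.$$
Scale $x',y',z'$ so that the bases $(x,x',x'')$, $(y,y',y'')$, $(z,z',z'')$ have determinant 1. Formulae (9) and (10) are covariant under $SL_3^3$, so we may compute in these bases. Then
$$T_{000}=T_{100}=T_{010}=T_{001}=0,\qquad T_{200}=T_{020}=T_{002}=1,\tag{11}$$
and therefore
$$c(x)=-T_{011},\qquad c(y)=-T_{101},\qquad c(z)=-T_{110}.$$
Moreover $T(\dot x,y,z)=\dot x_2=-(x\times\dot x)\cdot x'$, and likewise for $y$ and $z$. So we need the values of the covectors $r_i$ at $x,y,z$ on $x',y',z'$ respectively.

Put
$$\begin{aligned}\alpha_1&=T_{011}T_{120},&\alpha_2&=T_{101}T_{012},&\alpha_3&=T_{110}T_{201},\\ \beta_1&=T_{011}T_{102},&\beta_2&=T_{101}T_{210},&\beta_3&=T_{110}T_{021}.\end{aligned}$$
Consider the direction of the side $xy$.

* The neighbours of $z$ in this direction are $x'$ and $y'$. The value at $z$ is $c(z)T_{111}/T_{110}=-T_{111}$.
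* The neighbours of $x$ are $y$ and a vector $w$ which forms a triangle with $x$ and $y'$. Thus $T_{011}w_1+T_{012}w_2=0$, and the value at $x$ is
$$c(x)\frac{T(x',y,w)}{T(x,y,w)}=-T_{011}\frac{T_{101}w_1+T_{102}w_2}{w_2}=\alpha_2-\beta_1.$$
* Exchanging the roles of $x$ and $y$, the value at $y$ is $\beta_1-\alpha_2$.

The other two directions follow by cyclic permutation:

| vertex | direction $xy$ | direction $yz$ | direction $zx$ |
|---|---|---|---|
| $x$ | $\alpha_2-\beta_1$ | $-T_{111}$ | $\beta_3-\alpha_1$ |
| $y$ | $\beta_1-\alpha_2$ | $\alpha_3-\beta_2$ | $-T_{111}$ |
| $z$ | $-T_{111}$ | $\beta_2-\alpha_3$ | $\alpha_1-\beta_3$ |

Under the flow in a given direction, a vertex contributes to $-\frac{d}{dt}T(x,y,z)$ its entry minus the mean of its row. Every column has sum $-T_{111}$, so the three contributions cancel.

**Part 2.** The vertices of the triangle are $v$, $v+e_i$ and $v-e_j$, where $e_i$ is the direction of $xy$ and $e_j$ that of $zx$. The linear map $(n,m)\mapsto nF_1+mF_2$ sends each $e_l$ to $F_l$.

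Subtract from $Z$ the symmetry that this map assigns to $v$. What remains acts as $0$ at $x$, as $F_i$ at $y$ and as $-F_j$ at $z$. By the table, its contribution to $-\frac d{dt}T(x,y,z)$ at fixed $T$ is
$$(\beta_1-\alpha_2)-(\alpha_1-\beta_3)+\tfrac13(\alpha_1+\alpha_2-2\alpha_3-\beta_1+2\beta_2-\beta_3)=\tfrac23\sum_l(\beta_l-\alpha_l).$$
We must show that this equals $T^\sharp(x,y,z)$.

In each term of (10) the indices of the four factors add up to 9. By (11), a nonzero term has one factor of index sum 3 and three factors of index sum 2.

* Suppose the first factor has index sum 3. Then $i''=2-k'$, $j''=2-i'$ and $k''=2-j'$, so no two of $i',j',k'$ add up to 2. The triples $(i',j',k')=(0,0,0)$ and $(2,2,2)$ give $-T_{111}$ and $T_{111}$. The triples $(1,2,2)$ and $(1,0,0)$ give $\alpha_3$ and $-\beta_3$. With their cyclic shifts the total is $\sum(\alpha_l-\beta_l)$.
* Suppose the last factor has index sum 3. The factor $T_{120}$ occurs for $(j',k')=(1,2),(0,0),(1,0)$, and each term equals $\alpha_1$. The factor $T_{210}$ occurs for $(j',k')=(2,2),(0,1),(2,1)$, and each term equals $-\beta_2$. The second and third factors follow cyclically. Together these three cases give $3\sum(\alpha_l-\beta_l)$.

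Hence $T^\sharp(x,y,z)=-\frac46\sum(\alpha_l-\beta_l)$, as required.

**Part 3.** Regard the $T_{ijk}$ as variables and use affine coordinates on $\mathbb P^2$. The linearization of (3) determines the variation of a solution from the variations of $T$ and of the initial data. So, by parts 1 and 2, $F_1$ and $Z$ are derivations of the field of rational functions of $T$ and the initial data, and they act on every $u_v$ by the given local formulae.

The commutators $G_k$ are therefore derivations too. They annihilate $T$, so they are symmetries. Their formulae are polynomial in $T$ and in finitely many $u_v$, divided by products of the $t_i$. By Lemma 2 they can be specialized to any regular $T$.

On the row $m=0$ write $u_n=u_{n,0}$. There $Z(u_n)=nF_1(u_n)$, so $G_k(u_n)$ involves only $u_{n-k},\dots,u_{n+k}$. The $2\times2$ matrix $A_n=\partial F_1(u_n)/\partial u_{n+1}$ is invertible, because $u_{n+1}\mapsto\langle u_{n-1}u_{n+1}\rangle$ is a linear isomorphism and $c(u_n)\ne0$.

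For $J_{k,n}=\partial G_k(u_n)/\partial u_{n+k}$, the definition of the commutator gives
$$J_{k+1,n}=(n+k)J_{k,n}A_{n+k}-nA_nJ_{k,n+1}.$$
By induction $J_{k,n}=(k-1)!\,A_nA_{n+1}\cdots A_{n+k-1}\neq0$. The values on a row are independent, so $G_k$ has order exactly $k$ there. In particular the $G_k$ are linearly independent. ∎

### 2.5 Lax pair and Bäcklund transformation

Let $q=e^{\pi{\rm i}\tau/6}$ with $\operatorname{Im}\tau>0$. For $r\in\mathbb Z/3$ put
$$\phi_r(s)=\sum_{S\ {\rm odd},\ S\equiv r\ (3)}{\rm i}^S q^{S^2/2}e^{2\pi{\rm i}Ss}.$$
These are the level three theta functions of argument $2s$. We use the following classical facts (see [19, 20]). The $\phi_r$ have no common zero, they parametrize a smooth member of the Hesse pencil, and every smooth member arises for some $\tau$.

Let $T_\xi$ be the form (6) with $p_r=\phi_r(\xi)$. By Section 2.2, a generic $T$ is equivalent to $T_{-2\eta}$ for some $\tau$ and $\eta$. Define
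$$M_\xi(x)\,y=T_\xi(x,y,\cdot),\qquad \mathcal L(x,y;\lambda)=M_{\lambda+\eta}(x)^{-1}M_{\lambda-\eta}(y).$$
By (7), $\det M_\xi(x)$ is a nonzero multiple of one fixed Hesse cubic whenever $\phi_0\phi_1\phi_2(\xi)\ne0$.

**Theorem 5.** *Let $T=T_{-2\eta}$ be regular. Suppose that $c(u_{n,m})\ne0$ and $u_{n+1,m}\times u_{n,m+1}\ne0$ for all $n,m$. Then the system*
$$\psi_{n+1,m}=\mathcal L(u_{n,m},u_{n+1,m};\lambda)\,\psi_{n,m},\qquad\psi_{n,m+1}=\mathcal L(u_{n,m},u_{n,m+1};\lambda)\,\psi_{n,m}\tag{12}$$
*is compatible identically in $\lambda$ if and only if $u$ solves (3). In that case $\psi$ solves (3) too.*

*Proof.* From $\phi_r(-s)=-\phi_{-r}(s)$ we get $M_0(y)y'=\phi_1(0)\,y\times y'$ and $\langle xz\rangle=-M_{2\eta}(x)z$. So (3), on one cell, says that for some $\kappa$
$$M_{2\eta}(x)z=\kappa M_0(y)y'.\tag{13}$$

Compatibility means $\mathcal L(y,z)\mathcal L(x,y)=\mathcal L(y',z)\mathcal L(x,y')$. At $\lambda=\eta$ the kernel of $\mathcal L$ is spanned by its second argument. Applying both sides to $y'$, we find that $\mathcal L(x,y)y'$ is a nonzero multiple of $z$. This is (13).

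For the converse, associate with $f\in\mathbb C^3$ the functions
$$f(s)=\sum_{l\in\mathbb Z}f_{l\bmod3}\,q^{l^2}e^{2\pi{\rm i}ls},\qquad\vec f(s)=\big(f(s),f(s+\tfrac12)\big).$$
The $f(s)$ are exactly the entire functions with $f(s+1)=f(s)$ and $f(s+\tau/2)=q^{-9}e^{-6\pi{\rm i}s}f(s)$. Writing $\wedge$ for the determinant in $\mathbb C^2$, we have
$$\vec f(s-\xi)\wedge\vec g(s+\xi)=2\sum_{r}\big(M_\xi(f)g\big)_r\,\phi_{-r}(s).\tag{14}$$
Indeed the term $(l,l')$ of the left hand side carries the factor $(-1)^{l'}-(-1)^l$. This equals $2\,{\rm i}^{S+D}$ when $S=l+l'$ and $D=l'-l$ are odd, and is zero otherwise. Since $l^2+l'^2=(S^2+D^2)/2$, the sums over $S$ and $D$ separate.

Take any $\psi$ and put $\psi_1=\mathcal L(x,y)\psi$ and $\psi_2=\mathcal L(x,y')\psi$. For the rest of the proof, the letters $x,y,y',z,\psi,\psi_j$ stand for
$$\vec x(s),\quad\vec y(s+2\eta),\quad\vec y\,'(s+2\eta),\quad\vec z(s+4\eta),\quad\vec\psi(s+2\lambda),\quad\vec\psi_j(s+2\lambda+2\eta).$$
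With $\Delta=y\wedge y'\not\equiv0$, identity (14) turns our assumptions into
$$x\wedge z=\kappa\Delta,\qquad x\wedge\psi_1=y\wedge\psi,\qquad x\wedge\psi_2=y'\wedge\psi.$$
Define
$$\Psi=\frac{(z\wedge\psi_1)\,y'-(z\wedge\psi_2)\,y}{\Delta}.$$

We claim that $\Psi$ is entire. The function $x$ has no zero: otherwise (14) and the invertibility of $M_{2\eta}(x)$ would give a common zero of the $\phi_r$. So locally $z\equiv\rho x$ modulo $\Delta$, with $\rho$ holomorphic. The numerator of $\Psi$ is then congruent to
$$\rho\,[(y\wedge\psi)y'-(y'\wedge\psi)y]=\rho\,\Delta\,\psi,$$
which proves the claim.

Under $s\mapsto s+\frac12$ and $s\mapsto s+\tau/2$, the function $\Psi$ transforms like $\vec f(s+2\lambda+4\eta)$. Hence $\Psi(s)=\vec\psi_{12}(s+2\lambda+4\eta)$ for some $\psi_{12}\in\mathbb C^3$.

By construction $y\wedge\Psi=z\wedge\psi_1$ and $y'\wedge\Psi=z\wedge\psi_2$. By (14), both paths around the cell therefore lead to $\psi_{12}$, so (12) is compatible. Finally, Plücker's identity gives
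$$\psi\wedge\Psi=\frac{(x\wedge\psi_1)(z\wedge\psi_2)-(x\wedge\psi_2)(z\wedge\psi_1)}{\Delta}=\kappa\,\psi_1\wedge\psi_2,$$
which is (13) for $\psi$. ∎

The spectral parameter cannot be removed by a local gauge transformation. For a constant row $u_{n,0}=x$ the monodromy is $\mathcal L(x,x;\lambda)$, which is invertible for generic $\lambda$. At $\lambda=\eta$ it is singular, while the trace of its adjugate is a nonzero multiple of $T(x,x,x)/c(x)$. So for generic $x$ the ratios of its eigenvalues depend on $\lambda$.

## 3 Conclusions

The non autonomous $Q_{\rm V}$ equation is one of exactly two families of well posed reflection invariant equations. The other is the 27-parameter equation (3). By Theorem 4 and Appendix B, both have generalized symmetries of every order, with no relation imposed on the coefficients. For (3) we have also proved the exact degree growth when $T$ is smooth, and the vanishing of the entropy when $T$ is regular.

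Three questions remain open. We have not proved that the flows $G_k$ commute, or that they are free of polynomial dependence on $n$ and $m$. Our Lax pair is written in the normal form (6), so it covers generic coefficients only. Finally, it would be interesting to determine which singular cubics give linear growth, as the $H^6$ equations do in the scalar case.

## Appendix A. Polynomiality and coprimality of the iterates

Let $T$ be smooth over a field of characteristic zero. Over any extension field its cubics are irreducible and contain no line. Also $\operatorname{rank}M(x)\ge2$ for $x\ne0$, since a point of lower rank is singular on $c=0$.

We work in the polynomial ring of the initial vectors
$$b_j=X_{j,-j},\qquad a_j=X_{j,-j-1}.$$
A polynomial vector is *primitive* if no prime divides all its components. We call $n+m$ the *level* of $(n,m)$.

At levels $\geq1$ the vector $X_{n,m}$ depends only on $b_{-m},a_{-m},\dots,a_{n-1},b_n$. By (8) it is linear in each of the extreme vectors $b_{-m}$ and $b_n$. Exchanging $n$ and $m$ preserves (8) up to sign, so every statement below has a mirror version.

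### A.1 Identities

Put $\sigma_{n,m}=c(X_{n,m})/K_{n-m}$, which equals 1 on the initial zigzag. Fix $(n,m)$ of level $k\ge1$ and abbreviate
$$x=X_{n-1,m-1},\quad y=X_{n,m-1},\quad y'=X_{n-1,m},\quad z=X_{n,m},\quad N_{n,m}=y\times y',\quad K=K_{n-m}.$$
Write $\sigma_x,\sigma_z$ for the corresponding values of $\sigma$. Equations (4) and (8) give
$$\sigma_x\,z=\langle xy\rangle\times\langle xy'\rangle,\qquad\sigma_z\,x=\langle zy\rangle\times\langle zy'\rangle.\tag{A1}$$

Let $i+j\ge0$. Take the cross product of $X_{i,j-1}$ with the first identity at $(i+1,j+1)$. Take also the cross product of the second identity at $(i+1,j)$ with $X_{i+1,j+1}$. Using (5) we obtain
$$X_{i,j-1}\times X_{i+1,j+1}=\frac{t_2(i,j)}{\sigma_{i,j}}\langle X_{i,j}X_{i+1,j}\rangle=\frac{t_2(i+1,j)}{\sigma_{i+1,j}}\langle X_{i,j}X_{i+1,j}\rangle.$$
So $t_2/\sigma$ is constant along each row. Setting $L_j=t_2(-j,j)$, we have for $i+j\geq 0$
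$$t_2(i,j)=L_j\,\sigma_{i,j},\qquad X_{i,j-1}\times X_{i+1,j+1}=L_j\,\langle X_{i,j}X_{i+1,j}\rangle.\tag{A2}$$
The mirror identities hold, up to sign, with $L'_i=t_1(i,-i)$.

Let a hat denote the replacement of $b_n$ by a new vector $\hat b$, and put $\delta=\det(b_n,\hat b,b_{n-1})$. We claim that
$$z\times\hat z=W_{n,m}\,\delta\,\langle xy'\rangle,\qquad W_{n,m}=\prod_{j=n-m}^{2n-1}K_j\prod_{j=1-n}^{m-1}L_j.\tag{A3}$$
Indeed (A1) gives
$$z\times\hat z=\frac{K}{\sigma_x}\det(y,\hat y,y')\,\langle xy'\rangle,$$
which is (A3) for $k=1$. For $k\ge2$, (A3) at $(n,m-1)$ and (A2) give
$$\det(y,\hat y,y')=W_{n,m-1}\,\delta\,L_{m-1}\,\sigma_x,\tag{A4}$$
and (A3) follows by induction. The mirror version, for $b_{-m}$, contains
$$W'_{n,m}=\prod_{j=1-2m}^{n-m}K_j\prod_{i=1-m}^{n-1}L'_i.$$

### A.2 The induction

**Proposition.** *At every level $k\ge1$:*

* *(a) $X_{n,m}$ and $N_{n,m}$ are primitive polynomial vectors;*
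* *(b) $\sigma_{n,m}$ is a polynomial, and each of its prime factors involves both $b_n$ and $b_{-m}$.*

*Proof.* Assume the statement at all levels below $k$. We first draw two consequences.

*Edge covectors are primitive.* Let $vv'$ be a horizontal or vertical edge with both ends below level $k$. If a prime divides $\langle X_vX_{v'}\rangle$, then both $M(X_v)$ and $M(X_{v'})$ are singular modulo that prime. But $c(X_v)$ and $c(X_{v'})$ are coprime, by (b) and because $v,v'$ lie on different diagonals.

*For $k\geq2$ the $K_j$, $L_j$, $L'_j$ are distinct primes.* We have $L_j=a_{-j}\cdot\langle b_{-j}X_{-j,j+1}\rangle$, where the covector is primitive and independent of $a_{-j}$. So $L_j$ is irreducible, and likewise $L'_j$. The polynomial $L_j$ involves exactly $b_{-j-1},a_{-j-1},b_{-j},a_{-j}$. The polynomial $L'_j$ involves exactly $a_{j-1},b_j,a_j,b_{j+1}$, and $K_j$ involves a single vector. So all these primes are distinct.

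It follows that
$$\gcd(W_{n,m},W'_{n,m})=K\quad(k\ge1),\qquad\gcd(W_{n,m-1},W'_{n-1,m})=1\quad(k\ge2).\tag{A5}$$

*Step 1: $z$ and $\sigma_z$ are polynomial.* For $k\le2$ we have $\sigma_x=1$, and $z$ is polynomial by (A1).

For $k\ge3$, (A2) and its mirror show that $z\times X_{n-1,m-2}$ and $z\times X_{n-2,m-1}$ are polynomial. Suppose $z$ had a pole along a prime $P$. Modulo $P$, both $X_{n-1,m-2}$ and $X_{n-2,m-1}$ would be parallel to the leading coefficient of $z$. Then $P$ would divide $N_{n-1,m-1}$, contrary to (a).

Now $\sigma_zx$ is polynomial by (A1), and $x$ is primitive. So $\sigma_z$ is polynomial.

Since the edge covector in (A3) is primitive, we obtain the following criterion at all levels from 1 to $k$:

> (R) Let $P$ be a prime not involving $b_n$. The linear map $b_n\mapsto X_{n,m}$ has rank less than 2 modulo $P$ only if $P\mid W_{n,m}$.

*Step 2: $N_{n,m}$ is primitive.* This is clear for $k=1$. Let $k\geq2$ and suppose that a prime $P$ divides $N=N_{n,m}$.

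If $P$ involved $b_n$, then $N/P$ would be independent of $b_n$, and so $N\times\hat N=0$. But $N\times\hat N=\det(y,\hat y,y')\,y'\ne0$ by (A4).

So $P$ does not involve $b_n$. Modulo $P$, both $y$ and $\hat y$ are then parallel to the nonzero vector $y'$. By (R), $P\mid W_{n,m-1}$. The mirror argument gives $P\mid W'_{n-1,m}$, contrary to (A5).

*Step 3: $K$ divides neither $z$ nor $\sigma_z$.* Work modulo $K$, over the field generated by all initial vectors except $b_n$ and $b_{-m}$.

As these two vectors vary, the values of $N$ span a three-dimensional space. This is clear for $k=1$. For $k\ge2$, (R) and its mirror show that $y$ and $y'$ independently sweep two planes. The planes are distinct because $K$ does not divide (A4).

The matrix $M(x)$ has rank 2, so its adjugate has rank 1. Also $\sigma_x\not\equiv0$. By (A1) and (4) we get $z\equiv\rho z_0$, where $\rho\not\equiv0$ and $z_0\ne0$ is independent of $b_n$ and $b_{-m}$. The second identity of (A1) becomes
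$$\sigma_zx\equiv\rho^2\operatorname{adj}M(z_0)\,N.$$
This is nonzero, because $\operatorname{adj}M(z_0)\ne0$ and the values of $N$ span.

*Step 4: $z$ is primitive.* A prime dividing $z$ cannot involve $b_n$, since $z$ is linear in $b_n$ and $z\times\hat z\ne0$. Likewise it cannot involve $b_{-m}$. By (R), its mirror and (A5), the prime must be $K$. Step 3 excludes this.

*Step 5: the prime factors of $\sigma_z$.* Suppose that $P\mid\sigma_z$ does not involve $b_n$. Modulo $P$, the cubic $c$ vanishes on the image of $b_n\mapsto z$. The cubic contains no line, so (R) gives $P\mid W_{n,m}$.

If $P$ does not involve $b_{-m}$ either, then also $P\mid W'_{n,m}$. So $P=K$, which Step 3 excludes.

Otherwise $k\geq 2$ and $P=L_{m-1}$, the only factor of $W_{n,m}$ involving $b_{-m}$. By (A2), the primitive vectors $z$ and $X_{n-1,m-2}$ are parallel modulo $P$. Hence $P$ divides $c(X_{n-1,m-2})$. This is impossible, because that nonzero polynomial does not involve $b_{-m}$.

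So every prime factor of $\sigma_z$ involves $b_n$. By the mirror argument it also involves $b_{-m}$. ∎

## Appendix B. Symmetries of the non autonomous $Q_{\rm V}$ equation

Let $Q(x,y,z,w)$ be any irreducible multi-affine polynomial involving all four variables, extended to the lattice by (1). We show that (2) is a symmetry and that there are symmetries of every order. Subscripts denote derivatives.

Let $x,y,z,w$ be the values on a cell, and let $y',w'$ be the left neighbours of $x,z$. The cell on the left gives $Q(x,y',z,w')=0$. Expanding this around $(y,w)$, we find
$$\frac{Q_w}{y-y'}+\frac{Q_y}{w-w'}=Q_{yw}.$$
With $h=QQ_{zw}-Q_zQ_w$ and $\tilde h=QQ_{xy}-Q_xQ_y$, formula (2) reads
$$\dot x=\frac{h}{y-y'}-\frac{h_y}2,\qquad\dot z=\frac{\tilde h}{w-w'}-\frac{\tilde h_w}2.$$
On $Q=0$ it follows that
$$Q_x\dot x+Q_z\dot z=-Q_xQ_zQ_{yw}-\tfrac12(Q_xh_y+Q_z\tilde h_w)=-\tfrac12R,$$
where
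$$R=Q_xQ_yQ_{zw}+Q_zQ_wQ_{xy}-Q_xQ_wQ_{yz}-Q_yQ_zQ_{xw}.$$

The polynomial $R$ is unchanged by both reflections in (1). For any quadratic $g$, the expression $g(a)/(a-b)-\frac12g'(a)$ is antisymmetric in $a$ and $b$. So the same computation on the right side of the cell gives $Q_y\dot y+Q_w\dot w=+\frac12R$. The two sides cancel, and (2) is a symmetry.

Now multiply (2) by $n$. The contributions of the two sides add up to $\frac12R$. Put
$$Q^\sharp=R-QS,\qquad S=Q_{xy}Q_{zw}-Q_{xw}Q_{yz}.$$
We have
$$R_{xx}=2Q_x(Q_{xy}Q_{xzw}-Q_{xw}Q_{xyz})=2Q_xS_x=(QS)_{xx},$$
so $Q^\sharp$ is affine in $x$. Its definition commutes with the reflections, so it is affine in all four variables. Hence $n$ times (2), together with $\dot Q=-\frac12Q^\sharp$, preserves the equation.

The proof of part 3 of Theorem 4 now applies, with
$$A_n=-\frac{h(u_n,u_{n-1})}{(u_{n+1}-u_{n-1})^2}\ne0,$$
and gives a symmetry of every order. The direction $m$ is treated in the same way.
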